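\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathrm E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Sharp localization for $(\nabla+\Delta)$-pinning models]{Sharp localization for (1+1)-dimensional pinning models with $(\nabla+\Delta)$-interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a directed chain with gradient and Laplacian self-interaction, which earns a $\delta$-pinning reward $\gep\ge0$ on a defect line. Borecki and Caravenna proved, for a wide class of potentials, that every $\gep>0$ localizes the chain. They conjectured that the free energy is asymptotic to a multiple of $\gep^2$. We prove this conjecture, identify the constant, and obtain the local limit theorem that they also predicted. Our assumptions are weaker than theirs: the gradient potential may grow arbitrarily slowly or be a bounded well, and it need not be symmetric if it is superlinear. We also give a necessary and sufficient condition for the transition to be trivial. It shows that heavy tails of the Laplacian weight can produce any critical exponent larger than two, and even a strictly positive critical point.
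\end{abstract}

\maketitle

\section{Introduction}

A semiflexible chain pays an energy both for stretching and for bending. We study how such a chain responds to a weak attraction by a line. We determine when an arbitrarily small reward binds it, and how large the gain in free energy is.

\subsection{The model}

Let $V_1,V_2:\R\to\R$ be measurable and bounded from below, and set $f:=e^{-V_1}$, $g:=e^{-V_2}$. Write $\nabla\varphi_i:=\varphi_i-\varphi_{i-1}$ and $\Delta\varphi_i:=\nabla\varphi_{i+1}-\nabla\varphi_i$. For $\gep\ge0$, the \emph{partition function} is
\begin{equation}\label{eq:Z}
\cZ_{\gep,N}:=\int_{\R^{N-1}}\prod_{i=1}^{N+1}f(\nabla\varphi_i)\prod_{i=0}^{N}g(\Delta\varphi_i)\prod_{i=1}^{N-1}\big(\gep\,\delta_0(\dd\varphi_i)+\dd\varphi_i\big),
\end{equation}
with $\varphi_{-1}=\varphi_0=\varphi_N=\varphi_{N+1}=0$. Normalizing the measure in \eqref{eq:Z} gives the law $\mathbb P_{\gep,N}$ of the chain.

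When $g$ is integrable, the kernel
\[
t(x,y):=\sqrt{f(x)}\;g(y-x)\,\sqrt{f(y)}
\]
defines a bounded operator $T$ on $L^2(\R)$, whose spectral radius we call $\lambda$. Our assumptions are the following.
\begin{itemize}
\item[(A1)] $V_1$ is even.
\item[(A2)] $g\in L^1(\R)$, and $V_2$ is bounded from above on $[-\gamma,\gamma]$ for some $\gamma\in(0,1]$.
\item[(A3)] $\lambda>\lambda_\infty:=\|g\|_1\,\limsup_{|x|\to\infty}f(x)$.
\end{itemize}
Condition (A3) says that the gradient is confined. We show in Appendix~\ref{sec:app} that, given (A2), it holds in each of these cases:
\begin{itemize}
\item[(a)] $V_1(x)\to\infty$ as $|x|\to\infty$, at any speed;
\item[(b)] $V_2$ is even, $\int|x|g(x)\,\dd x<\infty$, and $V_1$ is a \emph{well}: it has a finite limit $L$ at infinity, $V_1\le L$ everywhere, and $V_1<L$ on a set of positive measure.
\end{itemize}

Under (A2) and (A3), $T$ has positive right and left eigenfunctions $v,w$ with eigenvalue $\lambda$, unique up to scalars (see \S\ref{sec:split}). The eigenvalue equations define them at every point. We set
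\[
p_0:=\frac{v(0)\,w(0)}{\int v(x)w(x)\,\dd x},\qquad m_j:=\int_{j-1/2}^{j+1/2}g(x)\,\dd x\quad(j\in\Z).
\]

\subsection{Free energy and main results}

The \emph{free energy} and the \emph{critical point} are
\[
F(\gep):=\lim_{N\to\infty}\frac1N\log\frac{\cZ_{\gep,N}}{\cZ_{0,N}},\qquad
\gep_c:=\sup\{\gep\ge0:\ F(\gep)=0\}.
\]
The transition is called \emph{trivial} if $\gep_c=0$. This is what happens for a Gaussian gradient interaction alone \cite{BFO,G}. For a Laplacian interaction alone, Caravenna and Deuschel \cite[Theorem~1.2]{CD} proved that $\gep_c>0$.

The mixed model was treated by Borecki \cite{B} for quadratic potentials, and in general by Borecki and Caravenna \cite{BC}. They proved that $\gep_c=0$ under (A1), (A2) and
\begin{equation}\label{eq:BC}
\lim_{|x|\to\infty}V_1(x)=\infty,\qquad\int f(x)^2\,\dd x<\infty,\qquad\int|x|\,g(x)\,\dd x<\infty .
\end{equation}
Their proof gives $F(\gep)\ge\exp(-C/\gep^2)$ for small $\gep$. They conjectured that $F(\gep)\sim c\,\gep^2$ \cite[Remark~9]{BC} and that $\lambda^{-N}\cZ_{0,N}\sim c'N^{-1/2}$ \cite[after Proposition~8]{BC}. Motivated by the first conjecture, Cipriani, Dan and Hazra \cite{CDH} showed that the Gaussian model without pinning rescales to a Brownian bridge. We know of no later progress on the two conjectures for general potentials. Our first result proves both.

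\begin{thm}\label{th:main}
Assume {\rm(A1)--(A3)}. Let $\kappa\ge0$ be such that $V_1(x)-\kappa\log(1+|x|)$ is bounded from below; the choice $\kappa=0$ is always allowed.
\begin{enumerate}
\item[(i)] If $\sum_j(1+|j|)^{1-\kappa}m_j^2<\infty$, then $\gep_c=0$.
\item[(ii)] If $\sum_j(1+|j|)^{2-\kappa}m_j^2<\infty$, then there is $\sigma^2\in(0,\infty)$ such that
\begin{equation}\label{eq:main}
F(\gep)\sim\frac{\gep^2}{2\sigma^2}\quad(\gep\downarrow0),\qquad
\cZ_{0,N}\sim\frac{p_0\,\lambda^{N+1}}{\sqrt{2\pi\sigma^2N}}\quad(N\to\infty).
\end{equation}
\end{enumerate}
In particular, \eqref{eq:main} holds under the assumptions of \cite{BC}.
\end{thm}

The last sentence follows from (a) and $\sum j^2m_j^2\le(\sum|j|m_j)^2$. The constant $\sigma^2$ is defined in \eqref{eq:psi}. It is the diffusion constant of the integrated Markov chain of \cite{BC}, see Remark~\ref{rem:clt}.

Two consequences show how little is required. First, if $V_2$ is monotone near $+\infty$ and near $-\infty$, then $m_j=O(1/|j|)$ by integrability, so (i) applies with no moment assumption. Second, by (b), part (ii) applies to $V_2(x)=x^2/2$ and $V_1=-\eta\ind_{[-b,b]}$ for all $\eta,b>0$. Hence an arbitrarily small, compactly supported gradient term destroys the non-trivial transition of \cite{CD}.

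Theorem~\ref{th:main} is derived from an exact criterion, which involves only the free model. For $\mu\ge0$ set
\[
U(\mu):=\frac1{p_0}\sum_{N\ge1}e^{-\mu N}\lambda^{-N-1}\cZ_{0,N}.
\]

\begin{thm}\label{th:crit}
Assume {\rm(A1)--(A3)}. Then $F$ is well defined, $\gep_c<\infty$, and $F$ is real analytic on $(\gep_c,\infty)$. Moreover $\gep_c=0$ if and only if $U(0)=\infty$. In that case $\gep\,U(F(\gep))\to1$ as $\gep\downarrow0$.
\end{thm}

The criterion becomes explicit for slowly growing $V_1$. Call a function $V$ \emph{almost subadditive} if it is measurable, even, locally bounded, bounded from below, and satisfies $V(x+y)\le V(x)+V(y)+C$ for some $C$ and all $x,y$. Examples are $\kappa\log(1+|x|)$ and all bounded measurable even functions.

\begin{thm}\label{th:expl}
Assume {\rm(A1)--(A3)}, with $V_2$ even and $V_1$ almost subadditive. Set
\[
\Psi(\theta):=\sum_{j\in\Z}e^{-V_1(j)}\,m_j^2\,(1-\cos j\theta).
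\]
Then $\gep_c=0$ if and only if $\int_0^1\dd\theta/\Psi(\theta)=\infty$. In that case
\[
\int_0^1\frac{\dd\theta}{F(\gep)+\Psi(\theta)}\asymp\frac1\gep\qquad(\gep\downarrow0).
\]
\end{thm}

\begin{rem}[Other exponents]
Take $V_1=\kappa\log(1+|x|)$ and $V_2=(1+\beta)\log(1+|x|)$ with $\kappa,\beta>0$, and put $\alpha:=1+\kappa+2\beta$. The coefficients of $\Psi$ are of order $|j|^{-1-\alpha}$. As $\theta\to0$ we thus have $\Psi(\theta)\asymp|\theta|^\alpha$ if $\alpha<2$, and $\Psi(\theta)\asymp\theta^2\log(1/|\theta|)$ if $\alpha=2$. Therefore
\[
F(\gep)\asymp\gep^{\alpha/(\alpha-1)}\quad(\alpha<2),\qquad F(\gep)\asymp\frac{\gep^2}{\log(1/\gep)}\quad(\alpha=2).
\]
Theorem~\ref{th:main}(ii) applies exactly when $\alpha>2$, so it is sharp in this family.
\end{rem}

\begin{rem}[A non-trivial transition]
Let $\kappa,s>0$ with $\kappa+2s<1$. Take $V_1=\kappa\log(1+|x|)$ and
\[
g(x)=e^{-x^2}+\sum_{k\ge1}\ind_{\{||x|-2^k|\le2^{-sk-1}\}}.
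\]
For small $\theta>0$, keep in $\Psi$ only the term $j=2^k$ with $\frac12<2^k\theta\le1$. This gives $\Psi(\theta)\ge c\,\theta^{\kappa+2s}$, hence $\gep_c>0$. On the other hand, $\sum(1+|j|)^{p-\kappa}m_j^2<\infty$ for all $p<\kappa+2s$. So for $0<\kappa<1$ the exponent $1-\kappa$ in Theorem~\ref{th:main}(i) cannot be lowered. If $\kappa>\frac12$, all the assumptions of \cite{BC} hold except the last one in \eqref{eq:BC}, which therefore cannot simply be dropped.
\end{rem}

Finally, superlinear gradient potentials need no symmetry.

\begin{thm}\label{th:asym}
Assume {\rm(A2)} and $V_1(x)/|x|\to\infty$ as $|x|\to\infty$. Let $e^{\Lambda(h)}$ be the value of $\lambda$ for the potential $V_1(x)-hx$. Then $\Lambda$ has a unique minimizer $h_*$, we have $\gep_c=0$, and \eqref{eq:main} holds with $\sigma^2=\Lambda''(h_*)$, where $\lambda$ and $p_0$ are computed for $V_1(x)-h_*x$.

In particular, if $V_1(x)=\frac\alpha2x^2$ with $\alpha>0$, then $F(\gep)\sim\frac\alpha2\gep^2$ for every $V_2$ satisfying {\rm(A2)}.
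\end{thm}

We do not treat potentials that violate (A3), nor those $V_1$ that are neither even nor superlinear. We know the thesis \cite{B} only through the account in \cite{BC}, and claim no priority when both potentials are quadratic.

\subsection{Organization of the paper}

The bound in \cite{BC} retains only pairs of adjacent contacts, and its authors explain why this cannot give the exponent $2$. We retain all contacts, and find the renewal structure in the gradient instead.
\begin{itemize}
\item In section~\ref{sec:free} we cut the free chain into independent blocks, estimate the displacement across one block, and compute the asymptotics of $\cZ_{0,N}$.
\item In section~\ref{sec:pin} we express $F$ through an operator describing the excursions between contacts. We show that its divergent part has rank one, and deduce the theorems.
\end{itemize}
Appendix~\ref{sec:app} contains the spectral facts about $T$.

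Several ideas are borrowed. The transfer operator comes from \cite{BC}. The blocks come from Nummelin's splitting \cite{N}, as used for Markov additive processes by Ney and Nummelin \cite{NN}. The description of $F$ by a spectral radius follows \cite[Section~4]{CD}. Twisting by $e^{i\theta y}$ is the Nagaev--Guivarc'h method \cite{HP}. The extraction of a rank-one singularity is modeled on Simon's work on weakly coupled bound states \cite{Si}, and the integral test in Theorem~\ref{th:expl} is of Chung--Fuchs type \cite{CF}.

\subsection{Notation and basic results}

Constants $c,C\in(0,\infty)$ may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$. The norm of $L^2(\R)$, and the operator norm, are denoted by $\|\cdot\|$. The pairing $\la u,h\ra:=\int uh\,\dd x$ is bilinear, $B^\top$ is the transpose of $B$, and $(u\otimes u')h:=u\la u',h\ra$. The spectral radius of $B$ is $r(B)$, and $M_\theta$ is multiplication by $e^{i\theta y}$.

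We use two classical results.
\begin{itemize}
\item \emph{Jentzsch's theorem} \cite[Theorem~V.6.6]{Sch}. Let $\nu$ be $\sigma$-finite and let $B$ be a compact operator on $L^2(\nu)$ with an a.e.\ strictly positive kernel. Then $r(B)>0$ is a simple eigenvalue, with a.e.\ strictly positive right and left eigenfunctions, and the rest of the spectrum has smaller modulus.
\item \emph{Perturbation theory} \cite[Chapters~IV and VII]{K}. The spectrum of a bounded operator is upper semicontinuous in norm. A simple isolated eigenvalue persists, and varies continuously (analytically) under norm continuous (analytic) perturbations.
\end{itemize}

\section{A regeneration viewpoint}\label{sec:free}

From now on (A2) and (A3) are in force. Adding a constant to $V_1$ changes neither $F$, nor $p_0$, nor $\lambda^{-N-1}\cZ_{0,N}$. We therefore assume that $\lambda=1$.

\subsection{Independent blocks}\label{sec:split}

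Let $J:=[-\gamma/2,\gamma/2]$ and $c_0^2:=\frac12\inf_{|x|\le\gamma}g(x)>0$. Define
\[
a:=c_0\sqrt f\,\ind_J,\qquad t'(x,y):=t(x,y)-a(x)a(y)\ \ge\ \tfrac12t(x,y),
\]
and let $T'=T-a\otimes a$ be the operator with kernel $t'$.

By Proposition~\ref{pr:PF} in the appendix, $T$ has positive right and left eigenfunctions with eigenvalue $1$, and $r(T')<1$. The equation $Tv=v$ is equivalent to $v=\la a,v\ra(1-T')^{-1}a$. This gives uniqueness up to scalars, and pairing with $a$ gives
\begin{equation}\label{eq:one}
\sum_{n\ge1}\la a,T'^{\,n-1}a\ra=1 .
\end{equation}
We can thus define a random \emph{block} $(Y_1,\dots,Y_\tau)$ of random length $\tau$, whose density on $\{\tau=n\}$ is
\begin{equation}\label{eq:block}
a(y_1)\,t'(y_1,y_2)\cdots t'(y_{n-1},y_n)\,a(y_n).
\end{equation}
Its \emph{displacement} is $S:=Y_1+\dots+Y_\tau$. Fix $z_0>1$ with $z_0\,r(T')<1$, so that $\E[\tau z_0^\tau]<\infty$. We normalize the eigenfunctions by
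\[
v=(1-T')^{-1}a,\qquad w=(1-T'^\top)^{-1}a .
\]
Then $\la w,v\ra=\sum_nn\la a,T'^{\,n-1}a\ra=\E\tau=:\bar\tau$. Set
\begin{equation}\label{eq:psi}
\psi(\theta):=\frac{1-\E\cos\theta S}{\bar\tau},\qquad\sigma^2:=\frac{\E S^2}{\bar\tau}\in(0,\infty],\qquad D(z,\theta):=1-\E\big[z^\tau e^{i\theta S}\big].
\end{equation}

On $\{\tau=1\}$ the variable $S$ has the density $a^2$, which is supported in $J$. This has two consequences. First,
\begin{equation}\label{eq:psilow}
\psi(\theta)\ge c\,\theta^2\qquad(|\theta|\le1).
\end{equation}
Second, by the Riemann--Lebesgue lemma, for each $\delta>0$ there is $c_\delta>0$ with
\begin{equation}\label{eq:away}
|D(z,\theta)|\ge\int a^2\,\dd y-\Big|\int a^2e^{i\theta y}\,\dd y\Big|\ge c_\delta\qquad(|z|\le1,\ |\theta|\ge\delta).
\end{equation}

If $V_1$ is even, then $a$ is even and $t'(x,y)=t'(-y,-x)$. The map $(y_1,\dots,y_n)\mapsto(-y_n,\dots,-y_1)$ then preserves \eqref{eq:block}, so $(\tau,S)$ and $(\tau,-S)$ have the same law. Until the end of \S\ref{sec:rank} we assume that at least one of the following holds:
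\[
\text{(S)}\quad V_1\text{ is even};\qquad\qquad\text{(V)}\quad\E S=0\ \text{ and }\ \sigma^2<\infty .
\]
In case (S), $\E\sin\theta S=0$. In case (V), $\E\sin\theta S=o(\theta^2)$ and $\psi(\theta)\sim\sigma^2\theta^2/2$. In both cases
\begin{equation}\label{eq:D1}
D(1,\theta)=\bar\tau\,\psi(\theta)(1+o(1))\qquad(\theta\to0).
\end{equation}
By dominated convergence, $D(e^{-\mu},\theta)-D(1,\theta)=\E[(1-e^{-\mu\tau})e^{i\theta S}]=\bar\tau\mu(1+o(1))$ as $\mu\downarrow0$ and $\theta\to0$ jointly. Since $\mu$ and $\psi$ are nonnegative,
\begin{equation}\label{eq:D}
D(e^{-\mu},\theta)=\bar\tau\,\big(\mu+\psi(\theta)\big)(1+o(1))\qquad(\mu\downarrow0,\ \theta\to0).
\end{equation}

\subsection{Some bounds on the displacement}

A large gradient has to be both created and undone, and each of these costs a factor $g$. This is why $m_j$ appears squared in our results. The next estimate makes the idea precise.

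Call $\omega:\R\to[0,\infty)$ a \emph{gauge} if it is continuous, even and subadditive, and write $\bar\omega:=\max_{|x|\le1}\omega(x)$.

\begin{prop}\label{pr:mom}
Assume {\rm(A1)}. Let $V_*$ be almost subadditive with $V_1-V_*$ bounded from below, and set $q_j:=e^{-V_*(j)}m_j^2$. There is $C$ such that, for every gauge $\omega$,
\begin{equation}\label{eq:up}
\E\,\omega(S)^2\le C\Big(\bar\omega^2+\sum_jq_j\,\omega(j)^2\Big).
\end{equation}
If moreover $V_2$ is even and $V_*=V_1$, then also
\begin{equation}\label{eq:low}
\sum_jq_j\,\omega(j)^2\le C\big(\bar\omega^2+\E\,\omega(S)^2\big).
\end{equation}
\end{prop}

\begin{proof}
No constant below depends on $\omega$. Since $\min(\omega,K)$ is a gauge for every $K>0$, by monotone convergence we may assume that $\omega$ is bounded. Fix $\rho$ with $\max(r(T'),\lambda_\infty)<\rho<1$, and set
\[
\tilde v:=\sum_{n\ge0}\rho^{-n}T'^{\,n}a\in L^2(\R),\qquad\text{so that}\qquad\tilde v=a+\rho^{-1}T'\tilde v .
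\]

\emph{Step 1: reduction to $\tilde v$.} We have $\omega(S)^2\le\tau\sum_{i\le\tau}\omega(Y_i)^2$. On $\{\tau=k+l+1\}$, the density of $Y_{k+1}$ is
\[
\big((T'^\top)^ka\big)(y)\,\big(T'^{\,l}a\big)(y)=\big(T'^{\,k}a\big)(-y)\,\big(T'^{\,l}a\big)(y).
\]
Since $k+l+1\le C\rho^{-k-l}$, summing over $k,l\ge0$ gives
\begin{equation}\label{eq:s1}
\E\,\omega(S)^2\le C\int\omega(y)^2\,\tilde v(-y)\,\tilde v(y)\,\dd y\le C\|\omega\tilde v\|^2 .
\end{equation}
Let $T_\omega$ have kernel $t(x,y)\,\omega(y-x)$. From $\omega(x)\le\omega(y)+\omega(y-x)$ we get
\[
\omega\tilde v\le\omega a+\rho^{-1}T'(\omega\tilde v)+\rho^{-1}T_\omega\tilde v .
\]
The operator $(1-T'/\rho)^{-1}$ is bounded and preserves positivity, and $\omega\tilde v\in L^2$. Hence
\begin{equation}\label{eq:s2}
\|\omega\tilde v\|\le C\big(\bar\omega+\|T_\omega\tilde v\|\big).
\end{equation}

\emph{Step 2: a pointwise bound.} Put $b:=\tilde v/\sqrt f$ and $\check g(x):=g(-x)$. Then
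\[
b\le c_0\ind_J+\rho^{-1}\,\check g*(fb).
\]
Both $\check g$ and $fb=\sqrt f\,\tilde v$ are in $L^2$, so $b$ is bounded. As $\rho>\lambda_\infty$, we can choose $K\ge1$ such that the function $p:=\rho^{-1}(\sup_{|y|>K}f(y))\,\check g$ has $\|p\|_1<1$. Splitting $fb$ at $|y|=K$, and writing $\chi:=\ind_{[-K,K]}$, we obtain
\[
b\le C(\chi+\check g*\chi)+p*b .
\]
Because $b$ is bounded, this inequality can be iterated. It yields $b\le\chi*\mathfrak m$, where $\mathfrak m:=C\sum_{k\ge0}p^{*k}*(\delta_0+\check g)$ is a finite measure.

\emph{Step 3: proof of \eqref{eq:up}.} The function $f$ is bounded, and $f(x)f(y)\le Ce^{-V_*(y-x)}$. Setting $\zeta:=\omega\,g\,e^{-V_*/2}$, we get
\[
(T_\omega\tilde v)(x)=\int\sqrt{f(x)}\,f(y)\,(\omega g)(y-x)\,b(y)\,\dd y\le C\int\zeta(y-x)\,b(y)\,\dd y .
\]
By Step 2 and Young's inequality,
\[
\|T_\omega\tilde v\|^2\le C\|\zeta*\chi\|^2\le C\sum_j\Big(\int_{j-1/2}^{j+1/2}\zeta\,\dd x\Big)^2 .
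\]
For $|x-j|\le1$ we have $\omega(x)\le\omega(j)+\bar\omega$ and $|V_*(x)-V_*(j)|\le C$. The last sum is thus at most $C\sum_jq_j(\omega(j)+\bar\omega)^2$. Since $\sum q_j<\infty$, \eqref{eq:up} follows from \eqref{eq:s1} and \eqref{eq:s2}.

\emph{Step 4: proof of \eqref{eq:low}.} Let $\bar g:=g*\ind_J$. Recall that $t'\ge t/2$, that $g$ is even, and that $f$ is now bounded away from zero on $J$. Hence on $\{\tau=3\}$ the density of $Y_2$ is at least $c\,f\bar g^2$. On that event $Y_1,Y_3\in J$, so $\omega(Y_2)\le\omega(S)+2\bar\omega$. Therefore
\[
\int(\omega+\bar\omega)^2f\,\bar g^2\,\dd x\le C\big(\bar\omega^2+\E\,\omega(S)^2\big).
\]
On $[j-1,j+1]$ we have $f\ge c f(j)$ and $\omega+\bar\omega\ge\omega(j)$. Moreover
\[
\int_{j-1}^{j+1}\bar g^2\,\dd x\ge\frac12\Big(\int_{j-1}^{j+1}\bar g\,\dd x\Big)^2\ge\frac{\gamma^2m_j^2}2 .
\]
Summing over $j$ gives \eqref{eq:low}.
\end{proof}

\subsection{A Fourier representation of bridges}

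For $n\ge2$ and $u,h\in L^2(\R)$, define
\begin{equation}\label{eq:A}
\la u,A_nh\ra:=\int u(y_1)\,t(y_1,y_2)\cdots t(y_{n-1},y_n)\,h(y_n)\,\dd y_1\cdots\dd y_{n-1},
\end{equation}
where $y_n:=-(y_1+\dots+y_{n-1})$. Passing to gradients in \eqref{eq:Z} shows that
\begin{equation}\label{eq:Z0}
\cZ_{0,N}=\la t(0,\cdot),A_N\,t(\cdot,0)\ra\qquad(N\ge2).
\end{equation}
The operator $A_2$ is bounded because $t$ is bounded. For $n\ge3$, put $u_\theta:=T^\top M_\theta u$ and $h_\theta:=TM_\theta h$. By Plancherel's identity in $\theta$,
\[
\int_\R\|h_\theta\|^2\,\dd\theta=2\pi\iint t(x,y)^2|h(y)|^2\,\dd x\,\dd y\le C\|h\|^2,
\]
and the same holds for $u_\theta$. Hence
\begin{equation}\label{eq:planch}
\int_\R\|u_\theta\|\,\|h_\theta\|\,\dd\theta\le C\|u\|\,\|h\| .
\end{equation}

Now fix $y_2,\dots,y_{n-1}$ in \eqref{eq:A}. The integral over $y_1$ is the convolution of the $L^2$ functions $u\,t(\cdot,y_2)$ and $t(y_{n-1},\cdot)\,h$, evaluated at $-(y_2+\dots+y_{n-1})$. Parseval's formula gives
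\begin{equation}\label{eq:four}
\la u,A_nh\ra=\frac1{2\pi}\int_\R\la u_\theta,M_\theta(TM_\theta)^{n-3}h_\theta\ra\,\dd\theta\qquad(n\ge3).
\end{equation}
Absolute convergence and Fubini's theorem are justified because the $L^2$ norms of these two functions are square integrable in $y_2$ and in $y_{n-1}$, respectively. In particular,
\begin{equation}\label{eq:subexp}
\|A_n\|\le C\|T^{n-3}\|=e^{o(n)} .
\end{equation}

For $|z|\le z_0$ let $R=R(z,\theta):=\sum_{n\ge0}(zT'M_\theta)^n$. The $n$-th term has norm at most $z_0^n\|T'^{\,n}\|$. So $R$ is uniformly bounded and analytic in $z$, and both $R$ and $R^\top$ are strongly continuous in $(z,\theta)$. By \eqref{eq:block}, $1-z\la a,M_\theta Ra\ra=D(z,\theta)$. Since $T=T'+a\otimes a$, for $|z|<1$ we have
\begin{equation}\label{eq:res}
(1-zTM_\theta)^{-1}=R+\frac{z\,(Ra)\otimes(R^\top M_\theta a)}{D(z,\theta)} .
\end{equation}
Introduce the vectors
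\[
v_{z,\theta}:=M_\theta TM_\theta Ra,\qquad w_{z,\theta}:=M_\theta T^\top R^\top M_\theta a .
\]
They are norm continuous in $(z,\theta)$, and $v_{1,0}=v$, $w_{1,0}=w$. From \eqref{eq:res} we obtain
\begin{equation}\label{eq:gen}
\sum_{n\ge3}z^n\la u_\theta,M_\theta(TM_\theta)^{n-3}h_\theta\ra
=z^3\la u_\theta,M_\theta Rh_\theta\ra+\frac{z^4\la u,v_{z,\theta}\ra\la w_{z,\theta},h\ra}{D(z,\theta)} .
\end{equation}
Note that $\la u,v_{z,\theta}\ra=\la u_\theta,M_\theta Ra\ra$ and $\la w_{z,\theta},h\ra=\la a,M_\theta Rh_\theta\ra$. Thus, uniformly for $|z|\le z_0$,
\begin{equation}\label{eq:dom}
|\la u_\theta,M_\theta Rh_\theta\ra|+|\la u,v_{z,\theta}\ra\la w_{z,\theta},h\ra|\le C\|u_\theta\|\,\|h_\theta\| .
\end{equation}

\subsection{Asymptotics of the free partition function}

\begin{prop}\label{pr:llt}
We have $\frac1N\log\cZ_{0,N}\to0$. In case {\rm(V)}, $\cZ_{0,N}\sim p_0/\sqrt{2\pi\sigma^2N}$.
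\end{prop}

\begin{proof}
Take $u=t(0,\cdot)$ and $h=t(\cdot,0)$. By \eqref{eq:Z0} and \eqref{eq:four}, for $N\ge3$ the number $2\pi\cZ_{0,N}$ is the integral over $\theta$ of the coefficient of $z^N$ in \eqref{eq:gen}.

Since $\tau=1$ with positive probability, the only zero of $D(\cdot,0)$ in the closed unit disc is $z=1$. It is simple, as $\partial_zD(1,0)=-\bar\tau$. Choose $z_1\in(1,z_0)$ such that there is no other zero in $|z|\le z_1$. By Rouch\'e's theorem, for $\delta$ small and $|\theta|\le\delta$, the function $D(\cdot,\theta)$ has exactly one zero $z(\theta)$ in $|z|<z_1$. This zero is simple and continuous in $\theta$, and $|D|\ge c$ on $|z|=z_1$.

For $|\theta|>\delta$, \eqref{eq:away} and the boundedness of $\partial_zD$ give $|D|\ge c_\delta/2$ on a disc $|z|\le z_2$, with $z_2=z_2(\delta)\in(1,z_1)$. The residue theorem, together with \eqref{eq:dom} and \eqref{eq:planch}, now yields
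\begin{equation}\label{eq:resid}
\cZ_{0,N}=\frac1{2\pi}\int_{-\delta}^\delta k(\theta)\,z(\theta)^{-N}\,\dd\theta+O(z_2^{-N}),
\end{equation}
where
\[
k(\theta):=\frac{z^3\la u,v_{z,\theta}\ra\la w_{z,\theta},h\ra}{-\partial_zD(z,\theta)}\bigg|_{z=z(\theta)} .
\]
The function $k$ is continuous and $k(0)=v(0)w(0)/\bar\tau=p_0$.

In case (S) we have $D(\bar z,\theta)=\overline{D(z,\theta)}$, so $z(\theta)$ is real by uniqueness. Choose $\delta$ so small that $z(\theta)>0$ and $\operatorname{Re}k(\theta)\ge p_0/2$ for $|\theta|\le\delta$. Since $z(\theta)\to1$ as $\theta\to0$, taking real parts in \eqref{eq:resid} gives $\liminf\frac1N\log\cZ_{0,N}\ge0$. The upper bound follows from \eqref{eq:subexp}.

In case (V), we write $0=D(z(\theta),\theta)=D(1,\theta)-(z(\theta)-1)(\bar\tau+o(1))$. By \eqref{eq:D1},
\[
z(\theta)=1+\tfrac12\sigma^2\theta^2+o(\theta^2).
\]
For $\delta$ small, $|z(\theta)|\ge e^{\sigma^2\theta^2/4}$ on $[-\delta,\delta]$. Substituting $\theta=s/\sqrt N$ in \eqref{eq:resid}, dominated convergence gives
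\[
\sqrt N\,\cZ_{0,N}\to\frac{p_0}{2\pi}\int_\R e^{-\sigma^2s^2/2}\,\dd s=\frac{p_0}{\sqrt{2\pi\sigma^2}} .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:clt}
The Markov chain of \cite{BC} has transition density $t(x,y)v(y)/v(x)$ and invariant density $vw/\bar\tau$. In the stationary regime, the sum $W_n$ of $n$ consecutive values has characteristic function $\la w,(TM_\theta)^nv\ra/\bar\tau$. By \eqref{eq:res} and the residue computation above, in case (V) this tends to $e^{-\sigma^2s^2/2}$ for $\theta=s/\sqrt n$. So $W_n/\sqrt n$ is asymptotically normal with variance $\sigma^2$.
\end{rem}

\section{The pinned partition function}\label{sec:pin}

\subsection{A spectral formula for the free energy}

Just before a contact, the gradient is zero if the previous site is also a contact, and has a density otherwise. We therefore work in $H:=L^2(\nu)$ with $\nu:=\delta_0+\mathrm{Leb}$. An element $h\in H$ consists of a value $h(0)$ and a Lebesgue class $\iota h\in L^2(\R)$.

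Let $(\widehat Tu)(x):=\int t(x,y)u(y)\,\dd y$, defined for every $x$. This is a bounded map from $L^2(\R)$ to $H$. Define bounded operators on $H$ by
\[
(G_1h)(x):=t(x,0)\,h(0),\qquad G_n:=\widehat TA_n\iota\quad(n\ge2),
\]
and let $h_0:=t(\cdot,0)\in H$. The operator $G_n$ integrates out an excursion of length $n$ between two consecutive contacts, given the gradient $x$ that precedes it. Expanding the last product in \eqref{eq:Z} according to the set of contacts, we get
\begin{equation}\label{eq:exp}
\cZ_{\gep,N}=\sum_{k\ge1}\gep^{k-1}\sum_{n_1+\dots+n_k=N}(G_{n_1}\cdots G_{n_k}h_0)(0).
\end{equation}
By \eqref{eq:subexp}, the series $G(\mu):=\sum_{n\ge1}e^{-\mu n}G_n$ converges in norm and is analytic for $\operatorname{Re}\mu>0$. For real $\mu>0$ put $\mathsf r(\mu):=r(G(\mu))$.

\begin{prop}\label{pr:F}
The function $\mathsf r$ is positive and real analytic on $(0,\infty)$, and $\mathsf r'\le-\mathsf r$. The free energy exists, and $\gep_c=1/\mathsf r(0+)<\infty$. For $\gep>\gep_c$, $F(\gep)$ is the unique solution of
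\begin{equation}\label{eq:F}
\gep\,\mathsf r(F(\gep))=1 .
\end{equation}
In particular, $F$ is real analytic on $(\gep_c,\infty)$.
\end{prop}

\begin{proof}
We first check that $G(\mu)$ is compact, although $T$ need not be. The operator $G_1$ has rank one. For $n\ge2$, let $d_n$ be the density of the image of $\prod_{i=1}^ng(\xi_i)\,\dd\xi_i$ under the map
\[
\xi\mapsto\Big(\sum_i\xi_i,\ \sum_i(n+1-i)\xi_i\Big).
\]
It is integrable. Solving for $\xi_{n-1},\xi_n$, with Jacobian one, shows that it is bounded by $\|g\|_\infty^2\|g\|_1^{n-2}$. Hence $d_n\in L^2(\R^2)$.

Set $\xi_i=y_i-y_{i-1}$ with $y_0=x$. We find that the kernel of $G_n$ with respect to Lebesgue measure is at most $(\sup f)^n\,d_n(y-x,-nx)$, which is square integrable in $(x,y)$. So $G_n$ is Hilbert--Schmidt up to its rank-one component at $x=0$, and $G(\mu)$ is compact.

The kernel of $G(\mu)$ with respect to $\nu$ is strictly positive. Indeed $G_1$ contributes $e^{-\mu}t(x,0)$ at $y=0$, and $G_2$ contributes $e^{-2\mu}t(x,-y)t(-y,y)$ at $y\ne0$. By Jentzsch's theorem, $\mathsf r(\mu)$ is a simple dominant eigenvalue, with positive right and left eigenfunctions $\phi,\phi^*$. We normalize them by $\int\phi^*\phi\,\dd\nu=1$. Then $\mathsf r$ is analytic, and
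\[
\mathsf r'(\mu)=-\sum_{n\ge1}n\,e^{-\mu n}\int\phi^*\,G_n\phi\,\dd\nu\le-\mathsf r(\mu).
\]
Moreover $(G(\mu)^kh_0)(0)\sim\mathsf r(\mu)^k\,\phi(0)\int\phi^*h_0\,\dd\nu$ as $k\to\infty$, and $\phi(0)>0$ because $0$ is an atom of $\nu$. By \eqref{eq:exp}, for $\gep,\mu>0$,
\begin{equation}\label{eq:conv}
\sum_{N\ge1}e^{-\mu N}\cZ_{\gep,N}=\sum_{k\ge1}\gep^{k-1}(G(\mu)^kh_0)(0)<\infty\quad\Longleftrightarrow\quad\gep\,\mathsf r(\mu)<1 .
\end{equation}

Pinning the sites $N$ and $N+1$ gives $\cZ_{\gep,N+N'+1}\ge\gep^2\cZ_{\gep,N}\cZ_{\gep,N'}$. By Fekete's lemma, $\frac1N\log\cZ_{\gep,N}$ has a limit for $\gep>0$. By Proposition~\ref{pr:llt} this limit is $F(\gep)$, and it is nonnegative since $\cZ_{\gep,N}\ge\cZ_{0,N}$. Thus $F(\gep)$ is the abscissa of convergence of the series on the left of \eqref{eq:conv}. As $\mathsf r$ decreases strictly to zero, the formula for $\gep_c$ and \eqref{eq:F} follow. Analyticity follows from the inverse function theorem.
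\end{proof}

\subsection{The singular part of the excursion operator}\label{sec:rank}

For $\mu\ge0$ set
\[
\Gamma(\mu):=\frac1{2\pi}\int_{-1}^1\frac{\dd\theta}{\mu+\psi(\theta)} ,
\]
so that $\Gamma(\mu)\uparrow\Gamma(0)\in(0,\infty]$ as $\mu\downarrow0$. Define $\Pi h:=\bar\tau^{-1}\la w,\iota h\ra\,\widehat Tv$ for $h\in H$. Since $\iota\widehat Tv=v$ and $\la w,v\ra=\bar\tau$, this is a rank-one projection. Also $(\Pi h_0)(0)=p_0$.

\begin{prop}\label{pr:rank}
If $\Gamma(0)<\infty$, then $U(0)<\infty$ and $\gep_c>0$. If $\Gamma(0)=\infty$, then $\gep_c=0$ and
\begin{equation}\label{eq:key}
U(\mu)\sim\Gamma(\mu)\quad(\mu\downarrow0),\qquad\gep\,\Gamma(F(\gep))\to1\quad(\gep\downarrow0).
\end{equation}
In case {\rm(V)}, $\gep_c=0$ and $F(\gep)\sim\gep^2/(2\sigma^2)$.
\end{prop}

\begin{proof}
Fix $\eta>0$ and write $z=e^{-\mu}$. By \eqref{eq:D} and the continuity of $v_{z,\theta}$ and $w_{z,\theta}$, there is $\delta\in(0,1)$ such that
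\[
\bigg\|\frac{z^4\,v_{z,\theta}\otimes w_{z,\theta}}{D(z,\theta)}-\frac{v\otimes w}{\bar\tau\,(\mu+\psi(\theta))}\bigg\|\le\frac\eta{\mu+\psi(\theta)}\qquad(0<\mu\le\delta,\ |\theta|\le\delta).
\]
We integrate \eqref{eq:gen} over $\theta$, using \eqref{eq:four}. By \eqref{eq:dom} and \eqref{eq:planch}, the first term on the right of \eqref{eq:gen} contributes at most $C\|u\|\|h\|$. By \eqref{eq:away}, the second term contributes at most $C_\delta\|u\|\|h\|$ on $|\theta|>\delta$. By \eqref{eq:psilow}, the part of $\Gamma(\mu)$ coming from $|\theta|>\delta$ is bounded in $\mu$. Hence
\[
\Big\|\sum_{n\ge3}e^{-\mu n}A_n-\frac{\Gamma(\mu)}{\bar\tau}\,v\otimes w\Big\|\le\eta\,\Gamma(\mu)+C_\eta\qquad(0<\mu\le\delta).
\]
Composing with $\widehat T$ and $\iota$, and adding the terms $n=1,2$, we arrive at
\begin{equation}\label{eq:rank}
\|G(\mu)-\Gamma(\mu)\Pi\|\le C\eta\,\Gamma(\mu)+C_\eta\qquad(0<\mu\le\delta),
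\end{equation}
with $C$ independent of $\eta$. Recall also that $p_0U(\mu)=(G(\mu)h_0)(0)$, by \eqref{eq:exp}.

If $\Gamma(0)<\infty$, then $\|G(\mu)\|$ stays bounded as $\mu\downarrow0$. So $U(0)$ and $\mathsf r(0+)$ are finite, and $\gep_c>0$ by Proposition~\ref{pr:F}.

If $\Gamma(0)=\infty$, then \eqref{eq:rank} shows that $G(\mu)/\Gamma(\mu)\to\Pi$ in norm. This gives $U\sim\Gamma$. The spectrum of $\Pi$ is $\{0,1\}$ and the eigenvalue $1$ is simple, so perturbation theory gives $\mathsf r(\mu)\sim\Gamma(\mu)$. Thus $\gep_c=0$. By \eqref{eq:F}, $F(\gep)\downarrow0$ as $\gep\downarrow0$, and \eqref{eq:key} follows.

In case (V) we have $\psi(\theta)\sim\sigma^2\theta^2/2$. Together with \eqref{eq:psilow}, this gives
\[
\Gamma(\mu)\sim\frac1{2\pi}\int_\R\frac{\dd\theta}{\mu+\sigma^2\theta^2/2}=\frac1{\sqrt{2\sigma^2\mu}}\qquad(\mu\downarrow0).
\]
The last claim now follows from \eqref{eq:key}.
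\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
We are in case (S), so it suffices to combine Propositions~\ref{pr:F} and~\ref{pr:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply \eqref{eq:up} with $V_*(x)=\kappa\log(1+|x|)$ and $\omega(x)=|x|^{p/2}$, where $p\in\{1,2\}$. We get
\[
\E|S|^p\le C\Big(1+\sum_j(1+|j|)^{p-\kappa}m_j^2\Big).
\]
Under the hypothesis of (i), $\E|S|<\infty$. Then $\psi(\theta)\le C|\theta|$, so $\Gamma(0)=\infty$, and $\gep_c=0$ by Proposition~\ref{pr:rank}. Under the hypothesis of (ii), $S$ is symmetric with finite variance. Then (V) holds, and \eqref{eq:main} follows from Propositions~\ref{pr:llt} and~\ref{pr:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expl}]
Apply Proposition~\ref{pr:mom} with $V_*=V_1$ and $\omega(x)=|e^{i\theta x}-1|$. Here $\omega(x)^2=2(1-\cos\theta x)$ and $\bar\omega\le|\theta|$, so
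\[
\psi(\theta)\le C(\theta^2+\Psi(\theta)),\qquad\Psi(\theta)\le C(\theta^2+\psi(\theta)).
\]
On $[-1,1]$ both functions are at least $c\,\theta^2$, by \eqref{eq:psilow} and by the term $j=1$ of $\Psi$. Hence $\psi\asymp\Psi$ there, and $\Gamma(\mu)\asymp\int_0^1\dd\theta/(\mu+\Psi(\theta))$ uniformly in $\mu\ge0$. Proposition~\ref{pr:rank} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asym}]
For each $h\in\R$, the potential $V_1(x)-hx$ is bounded from below and tends to infinity, so it satisfies (A3). Let $T_h$ be its transfer operator. All these potentials give the same $\cZ_{\gep,N}$, because $\sum_{i=1}^{N+1}\nabla\varphi_i=0$.

For $u,u'\ge0$, the function $h\mapsto\la u,T_h^nu'\ra$ is log-convex by H\"older's inequality. So $h\mapsto\|T_h^n\|$ is log-convex, and $\Lambda$ is finite, convex and continuous. For any interval $I$ of length $\gamma$, the kernel of $T_h$ dominates $a_I\otimes a_I$, where $a_I(x):=c_0\sqrt{f(x)e^{hx}}\,\ind_I(x)$. Hence $e^{\Lambda(h)}\ge c_0^2\int_If(x)e^{hx}\,\dd x$. Choosing $I$ in $[1,\infty)$ or in $(-\infty,-1]$ shows that $\Lambda(h)\to\infty$ as $|h|\to\infty$. So $\Lambda$ has a minimizer $h_*$. After adding an affine function to $V_1$, we may assume that $h_*=0$ and $\Lambda(0)=0$.

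Replacing $V_1(x)$ by $V_1(x)-hx+\Lambda(h)$ multiplies the weight \eqref{eq:block} by $e^{hS-\Lambda(h)\tau}$. Applying \eqref{eq:one} to the new potential gives
\begin{equation}\label{eq:NN}
\E\,e^{hS-\Lambda(h)\tau}=1\qquad(h\in\R).
\end{equation}
By Cauchy--Schwarz, $\E\,e^{hS/2}\le(\E\,e^{\Lambda(h)\tau})^{1/2}$, which is finite for small $|h|$. So $(\tau,S)$ has a finite moment generating function near the origin. By the implicit function theorem and \eqref{eq:NN}, $\Lambda$ is analytic near $0$, and $\E S/\bar\tau=\Lambda'(0)=0$. Differentiating once more gives $\Lambda''(0)=\E S^2/\bar\tau=\sigma^2>0$. By convexity the minimizer is unique. Condition (V) holds, and Propositions~\ref{pr:llt} and~\ref{pr:rank} give \eqref{eq:main}.

Finally, if $V_1(x)=\frac\alpha2x^2$, then $V_1(x)-hx=V_1(x-h/\alpha)-h^2/(2\alpha)$. So $T_h$ is conjugate by a translation to $e^{h^2/(2\alpha)}T_0$, and $\Lambda''\equiv1/\alpha$.
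\end{proof}

\begin{rem}
Let $\ell_N$ be the number of contacts. We have $\frac1N\log\mathbb E_{\gep,N}\,e^{s\ell_N}\to F(\gep e^s)-F(\gep)$. For $\gep>\gep_c$ the limit is differentiable at $s=0$, so $\ell_N/N\to\gep F'(\gep)$ in probability. Since $s\mapsto F(e^s)$ is convex, the first relation in \eqref{eq:main} may be differentiated. Whenever it holds, the contact fraction is therefore asymptotic to $\gep^2/\sigma^2$ as $\gep\downarrow0$.
\end{rem}

\appendix

\section{Some spectral properties}\label{sec:app}

In this appendix $\lambda$ is not normalized, and $a$, $T'$ are defined as in \S\ref{sec:split}.

\begin{prop}\label{pr:PF}
Under {\rm(A2)} and {\rm(A3)}, the operators $T$ and $T^\top$ have a.e.\ strictly positive eigenfunctions in $L^2(\R)$ with eigenvalue $\lambda$, and $r(T')<\lambda$.
\end{prop}

\begin{proof}
The restriction of $t$ to $\{|x|>K,\ |y|>K\}$ defines an operator of norm at most $\|g\|_1\sup_{|x|>K}f(x)$. The rest of the kernel is square integrable, since $f$ is bounded and $g\in L^2$. Thus each $B\in\{T,T^\top,T'\}$ is a compact perturbation of operators with norm at most $\lambda_\infty+\eta$, for any $\eta>0$. By the analytic Fredholm theorem, its resolvent is meromorphic in $\{|\zeta|>\lambda_\infty\}$.

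Suppose that $r:=r(B)>\lambda_\infty$. For $|\zeta|>r$ we have $|(\zeta-B)^{-1}h|\le(|\zeta|-B)^{-1}|h|$. Hence $r$ belongs to the spectrum, and is a pole of some order $k\ge1$. The operator
\[
Q:=\lim_{s\downarrow r}(s-r)^k(s-B)^{-1}
\]
is nonzero, preserves positivity, and satisfies $BQ=rQ$. So $B$ has a nonnegative eigenfunction with eigenvalue $r$. It is strictly positive because the kernel of $B$ is. This proves the claim for $T$ and $T^\top$.

If $r(T')\le\lambda_\infty$, then $r(T')<\lambda$ by (A3). Otherwise, let $v'>0$ satisfy $T'v'=r(T')v'$, and let $w>0$ satisfy $T^\top w=\lambda w$. Then
\[
\lambda\la w,v'\ra=\la w,Tv'\ra=r(T')\la w,v'\ra+\la w,a\ra\la a,v'\ra>r(T')\la w,v'\ra .\qedhere
\]
\end{proof}

It remains to verify (A3) in the cases (a) and (b) of the introduction. In case (a), $\lambda_\infty=0$, while $T\ge a\otimes a$ gives $\lambda\ge\|a\|^2>0$.

In case (b), normalize $\|g\|_1=1$ and $L=0$. Then $f\ge1$, $\lambda_\infty=1$, and $T$ is self-adjoint. Let $\phi_K(x):=(1-|x|/K)_+$ and $h:=\phi_K/\sqrt f$. Then
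\[
\la h,Th\ra-\|h\|^2=\int\Big(1-\frac1f\Big)\phi_K^2\,\dd x-\frac12\int g(s)\,\|\phi_K(\cdot+s)-\phi_K\|^2\,\dd s .
\]
As $K\to\infty$, the first integral increases to $\int(1-1/f)\,\dd x>0$. The second tends to zero by dominated convergence, because
\[
\|\phi_K(\cdot+s)-\phi_K\|^2\le2|s|\min(|s|/K,1).
\]
Hence $\lambda=\|T\|>1$, which is (A3).

\end{document}
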